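\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\E}{\mathrm{E}}
\newcommand{\TSC}{\mathbf{TSC}}
\newcommand{\con}{\mathrm{Con}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\MNF}{\mathsf{MNF}}
\newcommand{\D}[2]{\langle #1^{#2}\rangle}
\newcommand{\M}[2]{\langle #1^{#2}\rangle\top}

\begin{document}

\title{The logic of Turing progressions:\\
a short proof of soundness and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Turing-Schmerl calculus is a strictly positive modal logic whose formulas
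denote Turing progressions over $\mathrm{EA}^+$. Hermo Reyes and Joosten showed
that it derives exactly the provable inclusions between these theories. We give
a shorter proof of their theorem. Completeness comes down to comparing two stages
of a single progression, and soundness is organized around one comparison lemma.
Schmerl's fine structure theorem is not assumed: we prove the part that is needed
from L\"ob's theorem and cut elimination.
\end{abstract}

\section{Introduction}

G\"odel's second incompleteness theorem shows how to strengthen a sound
arithmetical theory: add the statement that it is consistent. Turing
\cite{Turing} repeated this step along the ordinals. With $n$-consistency in
place of consistency one obtains a progression for each $n<\omega$, and Schmerl
\cite{Schmerl} determined how these progressions are related. Beklemishev
\cite{Bek03} generalized Schmerl's formulas and derived them from a conservation
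result now called the reduction property.

Modal logic provides a convenient notation for such results. The polymodal logic
$\mathbf{GLP}$ supports an ordinal analysis of Peano Arithmetic \cite{Bek04}, and
its strictly positive fragment $\mathbf{RC}$ suffices for this purpose
\cite{Bek12,Dashkov}. In \cite{HJ}, Hermo Reyes and Joosten introduced the
\emph{Turing-Schmerl calculus} $\TSC$, in which every formula $\varphi$ denotes a
theory $\Th_\varphi$ built from progressions and finite unions. Their main theorem
says that
\[
\varphi\vdash\psi \text{ is derivable in } \TSC
\quad\Longleftrightarrow\quad
\mathrm{EA}^+\vdash\forall x\,\big(\Box_{\Th_\psi}(x)\to\Box_{\Th_\varphi}(x)\big).
\]

The proof in \cite{HJ} translates between two kinds of normal form. For soundness
it quotes Schmerl's formulas and the additivity of progressions, and for
completeness it determines, case by case, which monomials follow from a given
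normal form. The later work on relational semantics \cite{HJ18,Hermo} builds on
these results. A different approach is taken by Beklemishev \cite{Bek18}, who
expresses the progressions in a logic $\mathbf{RC}^\nabla$ with conservativity
modalities and proves its variable-free fragment arithmetically complete, again
through unique normal forms.

In this paper we prove the theorem of \cite{HJ}, for the same calculus and the
same interpretation, by a more direct route. For completeness, the point is that
the formulas $\M{n}{\gamma}\wedge\mu$, where $\mu$ mentions only levels above $n$,
are just the stages of the $n$-th progression over $\mu$. Of two distinct stages,
one proves the $n$-consistency of the other. So we never have to compute a normal
form or show that it is unique. For soundness, we trap a progression between
families that satisfy only half of its defining equation. We also state the
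required conservation result in a form that serves as its own induction
hypothesis. Only textbook facts are quoted. Several ingredients of the argument
are borrowed, and Section~\ref{misc} lists their sources.

The paper is arranged as follows. Section~\ref{prog} sets up the arithmetic and
proves the comparison lemma. Sections~\ref{lang} and~\ref{calc} recall the
language and the calculus. Section~\ref{nf} reduces formulas to conjunctions of
monomials, and Section~\ref{main} proves soundness and completeness.

\section{Turing progressions}\label{prog}

We abbreviate $\mathrm{EA}^+$ to $\E$. As in \cite{HJ}, this theory is
$\Pi_1$-axiomatized, has a symbol for the superexponential function
$x\mapsto 2^x_x$, where $2^x_0=x$ and $2^x_{y+1}=2^{2^x_y}$, and has induction for
the bounded formulas of its language.

\subsection{Arithmetical preliminaries}

A \emph{theory} is an extension of $\E$ given by a formula that defines its
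axioms. This formula may have parameters, and it is equivalent in $\E$ to an
elementary one. \emph{Elementary} always means Kalm\'ar elementary. The classes
$\Pi_n$ and $\Sigma_n$ are cumulative and allow blocks of like quantifiers.
Ordinals are below $\varepsilon_0$ and are coded by their Cantor normal forms, so
that ordinal arithmetic is elementary and its usual laws are provable in $\E$. A
\emph{positive multiple} of $\theta$ is an ordinal $\theta\cdot\zeta$ with
$\zeta>0$.

We write $T+U$ for the union of two theories, $T\subseteq U$ for the formula
$\forall x\,(\Box_T(x)\to\Box_U(x))$, and $T\equiv U$ for mutual inclusion. The
restriction of $T\subseteq U$ to $\Pi_{n+1}$-sentences $x$ is written
$T\subseteq_n U$. The $n$-consistency of $T$ is the $\Pi_{n+1}$-formula
\[
\con_n(T):=\ \forall x{\in}\Pi_{n+1}\,\big(\Box_T(x)\to\Tr_{n+1}(x)\big),
\]
where $\Tr_{n+1}$ is the standard truth definition for $\Pi_{n+1}$-sentences. By
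the Tarski biconditionals, $\con_n(T)$ implies the \emph{reflection} principle
$\forall\vec x\,(\Box_T R(\dot{\vec x})\to R(\vec x))$ for each $R\in\Pi_{n+1}$.
For every fixed $n$, the following are provable in $\E$.
\begin{enumerate}
\item[(F1)] If $T\subseteq_n U$ and $\con_n(U)$, then $\con_n(T)$. Also,
$\con_{n+1}(T)$ implies $\con_n(T)$.
\item[(F2)] For $\sigma\in\Pi_n$: if $\sigma(x)$ and $\con_n(T)$, then
$\con_n(T+\sigma(\dot x))$.
\item[(F3)] If $T\subseteq_{n+1}U$ and the axioms of $V$ are $\Pi_{n+1}$, then
$V+T\subseteq_{n+1}V+U$.
\end{enumerate}
The first is immediate. The other two follow from the deduction theorem, because
an implication from a $\Pi_k$-formula to a $\Pi_{k+1}$-formula is $\Pi_{k+1}$.

We use the following standard results; see \cite{Bek05,HP}.
\begin{enumerate}[i)]
\item The second incompleteness theorem, and L\"ob's theorem: if
$\E\vdash\Box_\E C\to C$, then $\E\vdash C$.
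\item Verifiably in $\E$, there are elementary functions that produce $\E$-proofs
of the Tarski biconditionals for $\Tr_{n+1}$, and of the true numerical instances
of any fixed elementary formula.
\item Verifiably in $\E$, every sequent provable in predicate logic has a cut-free
derivation in Tait's one-sided calculus.
\end{enumerate}

\subsection{Comparing smooth Turing progressions}

The \emph{smooth progression} of $n$-consistency over $T$ is a family of theories
$T^\al_n$, given by a single formula obtained from the fixed point theorem, such
that provably in $\E$ the axioms of $T^\al_n$ are
\[
T\ \cup\ \{\,\con_n(T^\be_n):\be<\al\,\}.
\]
These sets grow with $\al$, so $\E$ proves that $\con_n(T^\al_n)$ implies
$\con_n(T^\be_n)$ for all $\be\le\al$. Hence, of the new axioms used in a proof,
only the one with the largest index is needed. That is, provably in $\E$,
\begin{equation}\label{single}
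\text{if $\al>0$ and $T^\al_n\vdash\chi$, then $T+\con_n(T^\be_n)\vdash\chi$ for
some $\be<\al$.}
\end{equation}
We now separate the two halves of the defining equation.

\begin{definition}
Let $U_\al$ be a family of theories, given by one formula with parameter $\al$.
\begin{enumerate}[i)]
\item It is \emph{$n$-upper over $T$} if $\E$ proves: for all $\al$, we have
$T\subseteq U_\al$ and $U_\al\vdash\con_n(U_\be)$ for every $\be<\al$.
\item It is \emph{$n$-lower over $T$} if $\E$ proves: for all $\al$, each theorem
of $U_\al$ is a theorem of $T$, or of $T+\con_n(U_\be)$ for some $\be<\al$.
\end{enumerate}
\end{definition}

\begin{lemma}[Comparison]\label{comp}
If $L_\al$ is $n$-lower and $U_\al$ is $n$-upper over $T$, then
$\E\vdash\forall\al\,(L_\al\subseteq U_\al)$.
\end{lemma}

\begin{proof}
Let $C$ be the sentence to be proved. By L\"ob's theorem we may reason in $\E$
under the assumption $\Box_\E C$. Suppose $L_\al\vdash\chi$. If $T\vdash\chi$, we
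are done. Otherwise $T\vdash\con_n(L_\be)\to\chi$ for some $\be<\al$. The theory
$U_\al$ proves $\con_n(U_\be)$ and $C$, so it proves $\con_n(L_\be)$ by (F1), and
therefore $\chi$.
\end{proof}

By \eqref{single}, the family $T^\al_n$ is both $n$-upper and $n$-lower over $T$.
So it is provably contained in every $n$-upper family over $T$, and provably
equivalent to every family that has both properties.

\section{A modal language for Turing progressions}\label{lang}

This section and the next recall definitions from \cite{HJ}. \emph{Formulas} are
built from $\top$ by conjunction and the modalities $\D{n}{\al}$, with \emph{base}
$n<\omega$ and \emph{exponent} $\al<\varepsilon_0$. We identify $\D{n}{0}\varphi$
with $\varphi$.

\begin{definition}
The theory denoted by a formula is given by
\[
\Th_\top=\E,\qquad
\Th_{\varphi\wedge\psi}=\Th_\varphi+\Th_\psi,\qquad
\Th_{\D{n}{\al}\varphi}=(\Th_\varphi)^\al_n .
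\]
\end{definition}

A true theory is $n$-consistent for every $n$. Hence, by induction on formulas and
transfinite induction on exponents, every $\Th_\varphi$ is true in the standard
model.

A \emph{monomial} is a formula $\M{n}{\al}$, and the empty conjunction is $\top$.
Put $e(0)=0$ and $e(\al)=\omega^\al$ for $\al>0$, and let $e^k$ be the $k$-th
iterate of $e$.

\begin{definition}
The set $\MNF$ of \emph{monomial normal forms} consists of $\top$ and the
conjunctions $\M{n_0}{\al_0}\wedge\dots\wedge\M{n_k}{\al_k}$ with
$n_0<\dots<n_k$ and positive exponents in which, for each $j<k$, the exponent
$\al_j$ has the form $e^{n_{j+1}-n_j}(\al_{j+1})\cdot(2+\be)$.
\end{definition}

\section{Turing-Schmerl calculus}\label{calc}

The calculus derives sequents $\varphi\vdash\psi$. For formulas,
$\varphi\equiv\psi$ stands for the two sequents $\varphi\vdash\psi$ and
$\psi\vdash\varphi$.

\begin{definition}
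The axioms of $\TSC$ are:
\begin{enumerate}
\item $\varphi\vdash\varphi$ and $\varphi\vdash\top$;
\item $\varphi\wedge\psi\vdash\varphi$ and $\varphi\wedge\psi\vdash\psi$;
\item $\D{n}{\al}\varphi\vdash\D{n}{\be}\varphi$ for $\be\le\al$;
\item $\D{n}{\al+\be}\varphi\equiv\D{n}{\be}\D{n}{\al}\varphi$;
\item $\D{(n+k)}{\al}\varphi\vdash\D{n}{e^k(\al)}\varphi$;
\item the Schmerl axioms
$\D{n}{\al}\mu\equiv\M{n}{\theta\cdot(1+\al)}\wedge\mu$, where $\mu\in\MNF$ has
first conjunct $\M{n_0}{\al_0}$, $n<n_0$ and $\theta=e^{n_0-n}(\al_0)$.
\end{enumerate}
Its rules are:
\begin{enumerate}
\item from $\varphi\vdash\psi$ and $\varphi\vdash\chi$ infer
$\varphi\vdash\psi\wedge\chi$;
\item from $\varphi\vdash\psi$ and $\psi\vdash\chi$ infer $\varphi\vdash\chi$;
\item from $\varphi\vdash\psi$ infer $\D{n}{\al}\varphi\vdash\D{n}{\al}\psi$;
\item from $\varphi\vdash\psi$ infer
$\D{n}{\al}\varphi\wedge\D{m}{\be+1}\psi\vdash
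\D{n}{\al}\big(\varphi\wedge\D{m}{\be+1}\psi\big)$, for $m<n$.
\end{enumerate}
\end{definition}

Axioms 1 and 2 and Rules 1--3 allow us to rearrange conjunctions and to replace
subformulas by equivalent ones. We do so without comment.

\section{Normal forms}\label{nf}

In this section we show that every formula is equivalent to a conjunction of
monomials. By Axiom 3, two monomials with the same base can be merged. So, for any
given $n$, a conjunction of monomials is equivalent to one of the form
\begin{equation}\label{split}
\lambda\wedge\M{n}{\gamma}\wedge\mu,
\end{equation}
where $\lambda$ collects the monomials of base less than $n$, $\mu$ collects those
of base greater than $n$, and $\gamma$ may be $0$. We need one lemma for $\lambda$
and one for $\mu$.

\subsection{Lower monomials move out of diamonds}

\begin{lemma}\label{pull}
For $m<n$ and $\al>0$,
\[
\D{n}{\al}\varphi\wedge\M{m}{\gamma+1}\ \equiv\
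\D{n}{\al}\big(\varphi\wedge\M{m}{\gamma}\big)\ \vdash\
\M{m}{\gamma+e^{n-m}(\al)}.
\]
\end{lemma}

\begin{proof}
The first formula yields the second by Rule 4, with $\psi=\top$, and Axiom~3. The
second yields $\D{n}{\al}\M{m}{\gamma}$, and hence the third by Axioms 5 and 4. As
$e^{n-m}(\al)\ge1$, it therefore yields $\M{m}{\gamma+1}$, and clearly it yields
$\D{n}{\al}\varphi$.
\end{proof}

\subsection{Diamonds can be exchanged for monomials}

\begin{lemma}[Exchange]\label{exch}
Let $\mu$ be a conjunction of monomials with bases greater than $n$. Then every
formula $\D{n}{\al}\mu$ is equivalent to some $\M{n}{\gamma}\wedge\mu$, and every
formula $\M{n}{\gamma}\wedge\mu$ is equivalent to some $\D{n}{\al}\mu$.
\end{lemma}

\begin{proof}
Suppose first that $\mu\in\MNF$. The case $\mu=\top$ is trivial, so let
$\M{n_0}{\al_0}$ be the first conjunct of $\mu$ and put
$\theta=e^{n_0-n}(\al_0)$. By Axiom 6, it suffices to find for each $\gamma$ an
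$\al$ such that
\begin{equation}\label{round}
\M{n}{\gamma}\wedge\mu\ \equiv\ \M{n}{\theta\cdot(1+\al)}\wedge\mu .
\end{equation}
If $\gamma=0$, take $\al=0$, since $\mu\vdash\M{n}{\theta}$ by Axiom 5. If $\gamma$
is a positive multiple of $\theta$, there is nothing to do. Otherwise
$\theta\cdot\zeta<\gamma<\theta\cdot(\zeta+1)$ for some $\zeta$. Then Axiom 3 and
Lemma~\ref{pull} give
\[
\M{n}{\gamma}\wedge\mu\ \vdash\
\M{n_0}{\al_0}\wedge\M{n}{\theta\cdot\zeta+1}\ \vdash\
\M{n}{\theta\cdot(\zeta+1)}\ \vdash\ \M{n}{\gamma},
\]
and we take the $\al$ with $1+\al=\zeta+1$.

The general case follows, because any conjunction of monomials is equivalent to an
$\MNF$ with no new bases. To see this, merge monomials of equal base and add the
resulting monomials one at a time, from the greatest base downwards, using
\eqref{round}. The right side of \eqref{round} is in $\MNF$ if $\al>0$, and is
equivalent to $\mu$ if $\al=0$.
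\end{proof}

\begin{theorem}\label{flat}
Every formula is equivalent in $\TSC$ to a conjunction of monomials.
\end{theorem}

\begin{proof}
We use induction on the formula. The only case to consider is $\D{n}{\al}\varphi$
with $\al>0$ and $\varphi$ of the form \eqref{split}. Let $\lambda^+$ be $\lambda$
with every exponent raised by one. For suitable $\be$ and $\delta$ we have
\begin{align*}
\D{n}{\al}\varphi
&\equiv\lambda^+\wedge\D{n}{\al}\big(\M{n}{\gamma}\wedge\mu\big)
  &&\text{by Lemma~\ref{pull}, repeatedly,}\\
&\equiv\lambda^+\wedge\D{n}{\al}\D{n}{\be}\mu
  &&\text{by Lemma~\ref{exch},}\\
&\equiv\lambda^+\wedge\M{n}{\delta}\wedge\mu
  &&\text{by Axiom 4 and Lemma~\ref{exch}.}\qedhere
\end{align*}
\end{proof}

\section{Arithmetical soundness and completeness}\label{main}

Under the \emph{formalized Turing progressions} interpretation of \cite{HJ}, a
sequent $\varphi\vdash\psi$ is valid when $\E\vdash\Th_\psi\subseteq\Th_\varphi$.
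We first prove two lemmas on progressions, and then show that the valid sequents
are the derivable ones.

\subsection{Progressions at adjacent levels}

The first lemma bounds from below what level $n+1$ contributes to level $n$.

\begin{lemma}\label{jump}
For every theory $T$ and every $n$, the theory $\E$ proves that for all
$\al,\gamma$,
\[
T^{\gamma+\omega^\al}_n\subseteq T^\al_{n+1}+\con_n(T^\gamma_n)
\qquad\text{and}\qquad
T^{e(\al)}_n\subseteq T^\al_{n+1}.
\]
\end{lemma}

\begin{proof}
Write $c(\xi)$ for $\con_n(T^\xi_n)$. The second inclusion is trivial for $\al=0$.
For $\al>0$ it follows from the first, since then $T^\al_{n+1}\vdash c(0)$.

Let $C$ be the universal closure of the first inclusion. By L\"ob's theorem we may
reason in $\E$ assuming $\Box_\E C$. By \eqref{single} it suffices to show that
$T^\al_{n+1}+c(\gamma)\vdash c(\delta)$ whenever $\delta<\gamma+\omega^\al$. This
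is clear if $\delta\le\gamma$. Otherwise $\delta\le\gamma+\omega^\be\cdot k$ for
some $\be<\al$ and some number $k$. We claim that
\[
T^\al_{n+1}\vdash\forall\xi\,\big(c(\xi)\to c(\xi+\omega^\be)\big).
\]
Indeed, within this theory, $c(\xi)$ and the axiom $\con_{n+1}(T^\be_{n+1})$ give
$\con_{n+1}(T^\be_{n+1}+c(\dot\xi))$ by (F2), and then $C$ and (F1) give
$c(\xi+\omega^\be)$. Chaining $k$ instances of the claim, which is an elementary
construction, leads from $c(\gamma)$ to $c(\gamma+\omega^\be\cdot k)$ and hence to
$c(\delta)$.
\end{proof}

The second lemma gives the matching bound from above.

\begin{lemma}\label{cons}
For every $n$, the theory $\E$ proves that for all $\al$ and all positive
multiples $\delta$ of $\omega^\al$,
\[
\E^\delta_n+\E^\al_{n+1}\ \subseteq_n\ \E^\delta_n .
\]
\end{lemma}

\begin{proof}
Let $C$ be the sentence to be proved. By L\"ob's theorem we may reason in $\E$
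assuming that $q$ is an $\E$-proof of $C$. The case $\al=0$ is trivial, so let
$\al>0$. Put $V=\E^\delta_n$, and let $\pi$ be a $\Pi_{n+1}$-theorem of
$V+\E^\al_{n+1}$. By \eqref{single} and the deduction theorem,
\[
V+\con_{n+1}(S)\vdash\pi,\qquad\text{where $S=\E^\be_{n+1}$ for some $\be<\al$.}
\]
We must show that $V\vdash\pi$.

\medskip\noindent
\emph{Step 1: if $V$ proves a sentence $\rho$, then $V\vdash\con_n(S+\rho)$.}
Since $\delta$ is a limit, the given proof is a proof in $\E^\xi_n$ for some
$\xi<\delta$. The ordinal $\eta=\xi+\omega^\be$ is a positive multiple of
$\omega^\be$, and $\eta<\delta$ because $\be<\al$. Now $V$ proves
$\Box_{\E^\eta_n}\rho$ and $C$, so it proves
\[
S+\rho\ \subseteq\ \E^\eta_n+S\ \subseteq_n\ \E^\eta_n .
\]
As $\con_n(\E^\eta_n)$ is an axiom of $V$, the claim follows by (F1).

\medskip
For the next step, write $\Tr_{n+2}(x)$ as $\forall y\,B(x,y)$ with
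$B\in\Sigma_{n+1}$. Let $A(z)$ be the prenex $\Sigma_{n+1}$-formula which says of
the triple $z=(p,x,y)$:
\[
\text{if $p$ is an $S$-proof of the $\Pi_{n+2}$-sentence $x$, then $B(x,y)$.}
\]
Thus $\forall z\,A(z)$ is equivalent in $\E$ to $\con_{n+1}(S)$. Moreover,
\begin{equation}\label{small}
\E\vdash\forall z\,\Box_S A(\dot z).
\end{equation}
For if the elementary hypothesis of $A(z)$ fails, then $S$ refutes it. If it
holds, then $S$ proves $x$, hence $\Tr_{n+2}(\dot x)$, hence $B(\dot x,\dot y)$.

\medskip\noindent
\emph{Step 2: if $R\in\Pi_{n+1}$, $t$ is a term and $V\vdash A(t)\to R$, then
$V\vdash R$.}
Let $\vec x$ list the free variables of $t$ and $R$. Let $z$ be a fresh variable,
and let $R'(\vec x,z)$ be a $\Pi_{n+1}$-form of $z=t\to R$. Then $V$ proves
\[
\rho:=\ \forall\vec x\,\forall z\,\big(A(z)\to R'(\vec x,z)\big),
\]
so it proves $\con_n(S+\rho)$ by Step 1. By \eqref{small} it also proves
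$\forall\vec x\,\forall z\,\Box_{S+\rho}R'(\dot{\vec x},\dot z)$. Reflection gives
$V\vdash R'$, and substituting $t$ for $z$ gives $V\vdash R$.

\medskip\noindent
\emph{Step 3: $V\vdash\pi$.}
The axioms of $V$, including those for equality, are $\Pi_{n+1}$. So there are a
$\Pi_{n+1}$-theorem $v$ of $V$ and a cut-free derivation $d$ of the sequent
\[
\neg v,\quad\exists z\,\neg A(z),\quad\pi .
\]
By the subformula property, every formula in $d$ is of one of three kinds:
\begin{enumerate}[(a)]
\item the sentence $\exists z\,\neg A(z)$, which has $n+2$ blocks of unbounded
quantifiers and so is not a subformula of any other formula in $d$;
\item a $\Pi_{n+1}$-formula;
\item $\neg v$ with zero or more of its leading existential quantifiers
instantiated by terms. Such a formula is refutable in $V$.
\end{enumerate}
Let $\Gamma^-$ be the disjunction of the members of $\Gamma$ other than (a). We
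show by induction on height that $V\vdash\Gamma^-$ for every sequent $\Gamma$ in
$d$. Initial sequents, and inferences that do not introduce (a), remain logically
correct when (a) is erased. An inference that introduces (a) has a premise
$\Gamma,\neg A(t)$ and conclusion $\Gamma,\exists z\,\neg A(z)$. The induction
hypothesis gives $V\vdash A(t)\to\Gamma^-$. Dropping the disjuncts of kind (c), we
see that $\Gamma^-$ is equivalent in $V$ to a $\Pi_{n+1}$-formula. So
$V\vdash\Gamma^-$ by Step 2. At the root we obtain $V\vdash\neg v\vee\pi$, and
hence $V\vdash\pi$.

It remains to check that this induction is available in $\E$. Each inference turns
at most two $V$-proofs into a new one. The material added consists of logical
steps, the proof $q$, instances of fixed theorems of $\E$, proofs of true
instances of fixed elementary formulas, and the proof of a Tarski biconditional.
So the new proof is a fixed elementary function of the old ones and of a code $b$
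for $(d,q,\be,\delta)$. Hence there is a standard number $k$ such that the proof
built at height $h$ has code at most $2^b_{k(h+1)}$. Since superexponentiation is
total, including this bound in the induction hypothesis makes the induction a
bounded one.
\end{proof}

\subsection{Soundness}

We give the main argument first and treat the Schmerl axioms afterwards.

\begin{theorem}[Soundness]\label{sound}
If $\varphi\vdash\psi$ is derivable in $\TSC$, then
$\E\vdash\Th_\psi\subseteq\Th_\varphi$.
\end{theorem}

\begin{proof}
We use induction on the derivation. Axioms 1--3 and Rule 2 are immediate, and Rule
1 follows from the deduction theorem. In the other cases we use the notation of
Section~\ref{calc} and put $T=\Th_\varphi$ and $W=\Th_\psi$.

\emph{Rule 3.} If $W\subseteq T$ provably, then the family $T^\al_n$ is $n$-upper
over $W$. So $W^\al_n\subseteq T^\al_n$ by Lemma~\ref{comp}.

\emph{Rule 4.} Suppose that $W\subseteq T$ provably, and let $\sigma$ be
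$\con_m(W^\be_m)$. This is a $\Pi_n$-sentence, and
$T+W^{\be+1}_m\equiv T+\sigma$. By (F2), the family $\al\mapsto T^\al_n+\sigma$ is
$n$-upper over this theory. So Lemma~\ref{comp} gives
\[
(T+W^{\be+1}_m)^\al_n\ \subseteq\ T^\al_n+\sigma\ \subseteq\ T^\al_n+W^{\be+1}_m .
\]

\emph{Axiom 4.} The family $\be\mapsto T^{\al+\be}_n$ is $n$-upper over $T^\al_n$.
It is also $n$-lower by \eqref{single}, because an ordinal below $\al+\be$ is
either below $\al$ or of the form $\al+\be'$ with $\be'<\be$. So
$T^{\al+\be}_n\equiv(T^\al_n)^\be_n$ by Lemma~\ref{comp}.

\emph{Axiom 5.} Apply the second inclusion of Lemma~\ref{jump} $k$ times.

\emph{Axiom 6.} This is the next lemma.
\end{proof}

\begin{lemma}\label{schmerl}
Let $\mu=\M{n_0}{\al_0}\wedge\dots\wedge\M{n_k}{\al_k}\in\MNF$, let $n<n_0$, and
put $\theta=e^{n_0-n}(\al_0)$ and $M=\Th_\mu$. Then
\[
\E\vdash\forall\al\,\big(M^\al_n\equiv M+\E^{\theta\cdot(1+\al)}_n\big).
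\]
\end{lemma}

\begin{proof}
By Lemma~\ref{comp}, it suffices to show that the family
$U_\al:=M+\E^{\theta\cdot(1+\al)}_n$ is both $n$-upper and $n$-lower over $M$.

We first fill in the missing levels. Put $a_n=\theta\cdot(1+\al)$ and
$a_{n_j}=\al_j$, and put $a_i=e(a_{i+1})$ for the remaining $i$ between $n$ and
$n_k$. Then $\theta=\omega^{a_{n+1}}$. By the definition of $\MNF$, each $a_i$ with
$n\le i<n_k$ is a positive multiple of $\omega^{a_{i+1}}$. Let
\[
N_i:=\ \E^{a_i}_i+\E^{a_{i+1}}_{i+1}+\dots+\E^{a_{n_k}}_{n_k}.
\]
The inclusions below are provable in $\E$, with $\al$ and $\gamma$ as free
variables.

\emph{The family is upper.} We have $N_i\subseteq_i\E^{a_i}_i$, by an external
downward induction on $i$. This is trivial for $i=n_k$, and for $i<n_k$ fact (F3)
and Lemma~\ref{cons} give
\[
N_i=\E^{a_i}_i+N_{i+1}\ \subseteq_{i+1}\ \E^{a_i}_i+\E^{a_{i+1}}_{i+1}\
\subseteq_i\ \E^{a_i}_i .
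\]
Since $U_\al\subseteq N_n$, it follows that
$\E\vdash\forall\al\,(U_\al\subseteq_n\E^{\theta\cdot(1+\al)}_n)$. For $\be<\al$,
the theory $U_\al$ proves this sentence and has the axiom
$\con_n(\E^{\theta\cdot(1+\be)}_n)$. So it proves $\con_n(U_\be)$ by (F1).

\emph{The family is lower.} Repeated use of the second inclusion of
Lemma~\ref{jump} gives $\E^{a_{n+1}}_{n+1}\subseteq\E^{\al_0}_{n_0}\subseteq M$. So
the same lemma yields
\[
\E^\theta_n\subseteq M
\qquad\text{and}\qquad
\E^{\gamma+\theta}_n\subseteq M+\con_n(\E^\gamma_n).
\]
Reason in $\E$ and suppose $U_\al\vdash\chi$. By \eqref{single} and the deduction
theorem, $M+\con_n(\E^\xi_n)\vdash\chi$ for some $\xi<\theta\cdot(1+\al)$. If
$\xi<\theta$, then $M\vdash\chi$. Otherwise $\gamma\le\xi<\gamma+\theta$, where
$\gamma=\theta\cdot(1+\be)$ for some $\be<\al$, and so
$M+\con_n(\E^\gamma_n)\vdash\chi$. Since $\E^\gamma_n$ is provably contained in
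$U_\be$, fact (F1) gives $M+\con_n(U_\be)\vdash\chi$.
\end{proof}

\subsection{Arithmetical completeness}

For the converse we only need the inclusion between the theories to be true.

\begin{theorem}[Completeness]\label{complete}
If every theorem of $\Th_\psi$ is a theorem of $\Th_\varphi$, then
$\varphi\vdash\psi$ is derivable in $\TSC$.
\end{theorem}

\begin{proof}
By Theorems~\ref{flat} and~\ref{sound}, we may assume that both formulas are
conjunctions of monomials. By Rule 1, we may further assume that $\psi$ is a single
monomial $\M{n}{\delta}$. Write $\varphi$ in the form \eqref{split}.
Lemma~\ref{exch} provides $\al$ and $\be$ such that
\[
\varphi\equiv\lambda\wedge\D{n}{\al}\mu
\qquad\text{and}\qquad
\psi\wedge\mu\equiv\D{n}{\be}\mu .
\]
If $\be\le\al$, then $\varphi\vdash\psi$ by Axiom 3.

Suppose instead that $\al<\be$, and put $S=(\Th_\mu)^\al_n$. By soundness,
$\Th_\varphi$ is equivalent to $\Th_\lambda+S$. It contains $\Th_\psi+\Th_\mu$,
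which is equivalent to $(\Th_\mu)^\be_n$, and so it proves $\con_n(S)$. Now
$\Th_\lambda$ extends $\E$ by true $\Pi_n$-sentences, and by none if $n=0$. Hence
$S+\sigma\vdash\con_n(S)$ for some true $\Pi_n$-sentence $\sigma$. By (F2), the
true theory $S+\sigma$ proves its own consistency. This contradicts the second
incompleteness theorem.
\end{proof}

Since the theorems of $\E$ are true, we obtain the main theorem of \cite{HJ}.

\begin{cor}
For all formulas $\varphi$ and $\psi$, the following are equivalent:
\begin{enumerate}[i)]
\item $\varphi\vdash\psi$ is derivable in $\TSC$;
\item $\mathrm{EA}^+\vdash
\forall x\,\big(\Box_{\Th_\psi}(x)\to\Box_{\Th_\varphi}(x)\big)$;
\item every theorem of $\Th_\psi$ is a theorem of $\Th_\varphi$.
\end{enumerate}
\end{cor}

\section{Miscellanea}\label{misc}

We close by recording what has been borrowed and what has been saved.

\subsection{Sources of the ingredients}

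Lemma~\ref{pull} is a variant of the principle (PS1) of \cite{HJ}. The rounding
step \eqref{round} is the argument used there to close normal forms under
conjunction. The last step of Theorem~\ref{complete} is the unboundedness argument
of Kreisel and L\'evy \cite{KL}. That true sentences of lower complexity do not
affect the ordinal at a given level is also used in \cite{Bek22}.

Replacing transfinite induction by L\"ob's theorem is Schmerl's reflexive
induction \cite{Schmerl}. Observation \eqref{single} and the additivity of
progressions are in Beklemishev's paper \cite{Bek95}, and Lemma~\ref{comp} is a
one-sided form of his uniqueness theorem for smooth progressions
\cite{Bek95,Bek03}. Lemma~\ref{jump} adds the parameter $\gamma$ to the argument
given in \cite{HJ} for Axiom 5. The formula displayed in its proof is Gentzen's
jump \cite{Gentzen}.

Lemmas~\ref{jump} and~\ref{cons} together are a form of Schmerl's theorem, and we
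claim no novelty for their statements. Lemma~\ref{cons}, together with the idea of
applying it level by level, appears in Joosten's paper \cite{Joosten} and in
\cite{Bek22}, where it is deduced from the correspondence between worms and
progressions. Steps 2 and 3 of our proof are a condensed version of Beklemishev's
proof of the reduction property \cite{Bek03,BP}, and \eqref{small} goes back to
Feferman \cite{Feferman}. Step 1 is what allows us to pass from that argument
directly to the lemma.

\subsection{Comparison with the original proof}

We compare with the arXiv version of \cite{HJ} for exponents below
$\varepsilon_0$. On the modal side, Lemma~\ref{exch} does the work of the
increasing normal forms, the translations between the two kinds of normal form,
and the computation of a diamond over a normal form with the same least base. Used
once more in Theorem~\ref{complete}, it also replaces the bounds on derivable
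monomials and the characterization of derivability between normal forms.

On the arithmetical side, Lemma~\ref{comp} treats Rules 3 and 4 and Axioms 4 and 6
in the same way, and removes the passage through ordinal worms. L\"ob's theorem is
applied three times in all. This includes the proofs of additivity and of the
required case of Schmerl's theorem, both of which are quoted in \cite{HJ}.

\begin{thebibliography}{99}

\bibitem{Bek95} L.~D. Beklemishev. Iterated local reflection versus iterated
consistency. \emph{Annals of Pure and Applied Logic}, 75:25--48, 1995.

\bibitem{Bek03} L.~D. Beklemishev. Proof-theoretic analysis by iterated
reflection. \emph{Archive for Mathematical Logic}, 42:515--552, 2003.

\bibitem{Bek04} L.~D. Beklemishev. Provability algebras and proof-theoretic
ordinals, I. \emph{Annals of Pure and Applied Logic}, 128:103--123, 2004.

\bibitem{Bek05} L.~D. Beklemishev. Reflection principles and provability algebras
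in formal arithmetic. \emph{Russian Mathematical Surveys}, 60(2):197--268, 2005.

\bibitem{Bek12} L.~D. Beklemishev. Calibrating provability logic: from modal logic
to reflection calculus. In \emph{Advances in Modal Logic}, volume 9, pages 89--94.
College Publications, 2012.

\bibitem{Bek18} L.~D. Beklemishev. Reflection calculus and conservativity spectra.
\emph{Russian Mathematical Surveys}, 73(4):569--613, 2018.

\bibitem{Bek22} L.~D. Beklemishev. Conservativity spectra and generalized Ignatiev
model. arXiv:2203.08583, 2022.

\bibitem{BP} L.~D. Beklemishev and F.~N. Pakhomov. Reflection algebras and
conservation results for theories of iterated truth. \emph{Annals of Pure and
Applied Logic}, 173(5):103093, 2022.

\bibitem{Dashkov} E.~V. Dashkov. On the positive fragment of the polymodal
provability logic GLP. \emph{Mathematical Notes}, 91:318--333, 2012.

\bibitem{Feferman} S.~Feferman. Transfinite recursive progressions of axiomatic
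theories. \emph{Journal of Symbolic Logic}, 27:259--316, 1962.

\bibitem{Gentzen} G.~Gentzen. Beweisbarkeit und Unbeweisbarkeit von
Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie.
\emph{Mathematische Annalen}, 119:140--161, 1943.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order
Arithmetic}. Springer, 1993.

\bibitem{Hermo} E.~Hermo Reyes. A finitely supported frame for the Turing Schmerl
calculus. arXiv:1804.10452, 2018.

\bibitem{HJ} E.~Hermo Reyes and J.~J. Joosten. The logic of Turing progressions.
arXiv:1604.08705, 2016. Journal version: \emph{Notre Dame Journal of Formal
Logic}, 61(1), 2020.

\bibitem{HJ18} E.~Hermo Reyes and J.~J. Joosten. Relational semantics for the
Turing Schmerl calculus. In \emph{Advances in Modal Logic}, volume 12. College
Publications, 2018. arXiv:1709.04715.

\bibitem{Joosten} J.~J. Joosten. Turing-Taylor expansions for arithmetic theories.
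\emph{Studia Logica}, 104:1225--1243, 2016.

\bibitem{KL} G.~Kreisel and A.~L\'evy. Reflection principles and their use for
establishing the complexity of axiomatic systems. \emph{Zeitschrift f\"ur
mathematische Logik und Grundlagen der Mathematik}, 14:97--142, 1968.

\bibitem{Schmerl} U.~R. Schmerl. A fine structure generated by reflection formulas
over primitive recursive arithmetic. In \emph{Logic Colloquium '78}, pages
335--350. North-Holland, 1979.

\bibitem{Turing} A.~M. Turing. Systems of logic based on ordinals.
\emph{Proceedings of the London Mathematical Society} (2), 45:161--228, 1939.

\end{thebibliography}

\end{document}
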